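\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title{A short proof of Lopatin's degree bounds\\ for matrix $O(3)$-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lopatin proved that the largest degree of an indecomposable orthogonal invariant of $d$ matrices of size $3\times3$ lies between $2d+4$ and $2d+7$ in characteristic three, and equals $6$ in characteristic other than two and three. We give a short self-contained proof, which needs no description of the relations between invariants.
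\end{abstract}

\section{Introduction}\label{section_intro}

Throughout, $\FF$ is an infinite field with $\Char\FF\neq2$, and algebras are associative $\FF$-algebras.

Let $X_1,\ldots,X_d$ be generic $3\times3$ matrices, and let $R$ be the polynomial algebra in their $9d$ entries. A {\it word} is a non-empty product of the matrices $X_k$ and $X_k^T$. Write $\si_1=\tr$, $\si_2$, $\si_3=\det$ for the coefficients of the characteristic polynomial. The elements $\si_t(W)$, for all words $W$, generate the algebra $I=R^{O(3)}$ of {\it matrix $O(3)$-invariants}. As in~\cite{Lop_O3}, we take this as the definition. The name is justified by theorems of Procesi~\cite{Procesi} and Zubkov~\cite{Zubkov}.

The algebra $I$ is graded by the total degree, and also by the {\it multidegree}, which lists the degrees in $X_1,\ldots,X_d$. Let $I^+$ be the ideal of invariants without constant term. We call $f\in I^+$ {\it decomposable}, and write $f\equiv0$, if $f\in(I^+)^2$. Let $D_{\max}$ be the largest degree of a homogeneous indecomposable invariant. It is the top degree in any minimal homogeneous generating system of $I$. Our aim is a simpler proof of the following result.

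\begin{theo}[Lopatin~\cite{Lop_O3}]\label{theo_main}
For every $d\geq1$ we have
\begin{itemize}
\item $2d+4\leq D_{\max}\leq 2d+7$ when $\Char\FF=3$;
\item $D_{\max}=6$ when $\Char\FF\neq2,3$.
\end{itemize}
\end{theo}

The corresponding problem for $GL(3)$ was treated in~\cite{Lop_GL3}. That the degrees of generators are unbounded in $d$ for $0<\Char\FF\leq n$ was shown in~\cite{DKZ} for $GL(n)$ and in~\cite{Lop_ind} for $O(n)$. Minimal generators for the $O(3)$-invariants of three symmetric matrices were found in~\cite{FL}.

The only earlier proof of Theorem~\ref{theo_main} known to us is the original one. It starts from the description of all relations between $O(n)$-invariants~\cite{Lop_rel}, reduces these to four identities for $n=3$, and uses the computations of~\cite{Lop_GL3} in the relatively free algebra with the identity $x^3=0$. Three changes make all of this unnecessary.
\begin{itemize}
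\item For the upper bound in characteristic three, we collect the generators on the left of a word and the commutators on the right. The bound then appears as $2d+2+2+3$. This replaces the case analysis of words that are cubic in two letters.
\item For the upper bound in the other characteristics, cyclicity of the trace replaces the computation of the nilpotency degree for $x^3=0$.
\item Both lower bounds come from evaluating an invariant at two points. This replaces the theorem on relations and its reduction.
\end{itemize}
No result of the cited papers is used in the proofs. The ideas we borrow are credited where they occur.

Section~\ref{section_notations} fixes generators of $I$ and defines an auxiliary algebra $A$. In Section~\ref{section_A} we derive the identities of $A$ that we need. The upper bounds are proved in Section~\ref{section_upper} and the lower bounds in Section~\ref{section_lower}.

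\section{Notations and known facts}\label{section_notations}

We write $E$ for the identity matrix, $E_{ij}$ for the matrix units, and
$$[a,b]=ab-ba,\qquad a\circ b=ab+ba,\qquad \bar a=a-a^T.$$
The determinant is multiplicative and $2\si_2(U)=\tr(U)^2-\tr(U^2)$. Hence $I$ is generated by
\begin{equation}\label{eq_gens}
\tr(W)\ \text{ for all words }W,\qquad \det(X_1),\ldots,\det(X_d).
\end{equation}
These generators span $I^+$ modulo $(I^+)^2$, and the products of two or more of them span $(I^+)^2$.

Let $\M$ be the $\FF$-span of all words, and let $C$ be the $I$-span of $E$ and all words. Then $C$ is an algebra, and $I^+C$ is a graded ideal of $C$ that is stable under transposition. Therefore
$$A=\M/(\M\cap I^+C)$$
is a graded algebra, without unity, with an involution $a\mapsto a^T$. Denote the image of $X_k$ in $A$ by $x_k$, and the result of adjoining a unity to $A$ by $A^1$. This construction and the next lemma are standard; compare~\cite[Section~3.1]{Lop_GL3} and~\cite[Section~5]{Lop_O3}.

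\begin{lemma}\label{lemma_trace}
Suppose that $U\in\M$ has zero image in $A$. Then
\begin{enumerate}
\item[a)] $\tr(UV)\equiv0$ for all $V\in\M$;
\item[b)] $\tr(U)\equiv0$ if $\Char\FF=3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $U=f_0E+\sum_{i>0} f_iW_i$ with $f_i\in I^+$ and words $W_i$. Then $\tr(UV)=f_0\tr(V)+\sum_{i>0} f_i\tr(W_iV)$ and $\tr(U)=3f_0+\sum_{i>0} f_i\tr(W_i)$.
\end{proof}

\section{The algebra $A$}\label{section_A}

Put $K=\{\bar a\mid a\in A\}$, and let $J$ be the ideal of $A$ generated by $K$. Part~c) below corresponds to~\cite[Lemma~3.4]{Lop_O3}; here we obtain it from the cross product. The idea of applying it to commutators comes from~\cite[Lemma~3.5]{Lop_O3}.

\begin{lemma}\label{lemma_A}
For all $a,b\in A$ and $1\leq k\leq d$ we have
\begin{enumerate}
\item[a)] $x_k^3=0$ and $a^2b+aba+ba^2=0$;
\item[b)] $[a,b]\in J$;
\item[c)] $J^4=0$.
\end{enumerate}
\end{lemma}
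\begin{proof}
{\bf a)} The Cayley--Hamilton identity for $X_k$ gives $x_k^3=0$. For $U,V\in\M$, take the coefficient of $\la$ in the Cayley--Hamilton identity for $U+\la V$. The polynomials $\tr(U+\la V)$ and $\si_2(U+\la V)$ belong to $I^+[\la]$, and the coefficient of $\la$ in $\det(U+\la V)$ is
$$\tr(\adj(U)V)=\tr(U^2V)-\tr(U)\tr(UV)+\si_2(U)\tr(V)\in I^+.$$
Hence $U^2V+UVU+VU^2\in I^+C$.

\smallskip
{\bf b)} Modulo $J$ every element equals its transpose, so $ab=(ab)^T=b^Ta^T=ba$ modulo $J$.

\smallskip
{\bf c)} Any four elements of $K$ are the images of skew-symmetric matrices $Z_1,\ldots,Z_4\in\M$. Each $Z_i$ acts on columns as $z\mapsto v_i\times z$ for some $v_i\in R^3$. The formula for $v_i\times(v_j\times z)$ says that
$$Z_iZ_j+g_{ij}E=v_jv_i^T,\quad\text{where } g_{ij}=v_i^Tv_j.$$
Taking traces, we find $g_{ij}=-\frac12\tr(Z_iZ_j)\in I^+$. Now
$$(Z_1Z_2+g_{12}E)(Z_3Z_4+g_{34}E)=v_2(v_1^Tv_4)v_3^T=g_{14}(Z_3Z_2+g_{32}E),$$
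so $Z_1Z_2Z_3Z_4\in I^+C$. Thus $K^4=0$.

For $a\in A$ and $c\in K$ we have $ac=\overline{ac}-ca^T$. Hence $A^1K\subseteq KA^1$, which gives $J=KA^1$ and $J^4\subseteq K^4A^1=0$.
\end{proof}

The next two lemmas use only the identity $a^2b+aba+ba^2=0$. In the first, the double sum is taken from the well-known short proof of the Nagata--Higman Theorem, usually attributed to Higgins.

\begin{lemma}\label{lemma_not3}
If $\Char\FF\neq3$, then $(a_1\circ a_2)\,a_3a_4a_5a_6=0$ for all $a_1,\ldots,a_6\in A$.
\end{lemma}
\begin{proof}
For $a,b,c\in A$ consider
$$\sum_{i,j=0}^{2}a^i\,c\,b^j\,a^{2-i}\,b^{2-j}.$$
By Lemma~\ref{lemma_A}a), the terms with a fixed $j$ add up to zero, and so do the terms with a fixed $i<2$. The terms with $i=2$ add up to $3a^2cb^2$. Hence $a^2cb^2=0$, that is, $SAS=0$ for the linear span $S$ of all squares. The space $S$ contains
$$a\circ b=(a+b)^2-a^2-b^2\quad\text{and}\quad 2abc=a\circ(bc)-b\circ(ca)+c\circ(ab).$$
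Therefore $(a_1\circ a_2)\,a_3\,(a_4a_5a_6)\in SAS=0$.
\end{proof}

In characteristic three the same identity is the Engel condition $[a,[a,b]]=0$. Part~a) below is a classical property of Lie rings with this condition (see~\cite{Higgins}). The passage from a) to b) is a special case of a theorem of Latyshev and of Gupta and Levin (see~\cite{DK}). We prove both.

\begin{lemma}\label{lemma_3}
Let $\Char\FF=3$. For all $a,b,c,u,v,w\in A$,
\begin{enumerate}
\item[a)] $[[a,b],c]$ is central in $A$;
\item[b)] $[[a,b],c]\cdot[[u,v],w]=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
{\bf a)} Let $\ad_a$ be the map $b\mapsto[a,b]$. Since $-2=1$ in $\FF$, Lemma~\ref{lemma_A}a) gives $\ad_a^2(b)=a^2b-2aba+ba^2=0$. Linearizing $\ad_a^2=0$, we see that any two of these maps anticommute. Hence $\ad_{[a,b]}=2\ad_a\ad_b$ commutes with $\ad_c$, which means that $\ad_{[[a,b],c]}=0$.

\smallskip
{\bf b)} By part~a), the derivation $\de=\ad_{[a,b]}$ takes central values. So $\de([u,v])=[\de(u),v]+[u,\de(v)]=0$, and $\de(c)[u,v]=\de(c[u,v])$ is central. The commutator of this element with $w$ is $\de(c)[[u,v],w]$, which is therefore zero.
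\end{proof}

\section{Upper bounds on $D_{\max}$}\label{section_upper}

The last step in part~a) below is the one that ends the proof of~\cite[Proposition~1]{Lop_GL3}. The rewriting in part~b) is the easy half of the Poincar\'e--Birkhoff--Witt Theorem, used as in the theory of proper polynomial identities (see~\cite{Drensky}).

\begin{lemma}\label{lemma_upper}
The trace of a word $W$ is decomposable in each of the following cases:
\begin{enumerate}
\item[a)] $\Char\FF\neq3$ and $W$ has length greater than $6$;
\item[b)] $\Char\FF=3$ and $W$ has length greater than $2d+7$.
\end{enumerate}
\end{lemma}
\begin{proof}
{\bf a)} Let $U_1,\ldots,U_7$ be any words. By Lemmas~\ref{lemma_not3} and~\ref{lemma_trace}a), the class of $\tr(U_1\cdots U_7)$ modulo $(I^+)^2$ changes sign when $U_1$ and $U_2$ are interchanged. Since the trace is cyclic, the same holds for any two neighbouring factors. So even permutations of the $U_i$ preserve this class.

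Put $V_1=U_1U_2$, $V_2=U_3U_4$, $V_3=U_5U_6$. Linearizing Lemma~\ref{lemma_A}a) shows that $\sum_{\pi\in S_3}V_{\pi(1)}V_{\pi(2)}V_{\pi(3)}$ has zero image in $A$. Every permutation of the $V_j$ is an even permutation of the $U_i$, so Lemma~\ref{lemma_trace}a) yields $6\tr(U_1\cdots U_7)\equiv0$. The claim follows, because $6\neq0$ in $\FF$ and $W$ is a product of seven words.

\smallskip
{\bf b)} By Lemma~\ref{lemma_trace}b), it suffices to show that $A$ vanishes in degrees greater than $2d+7$. Let $B$ be the set of all elements
$$\bar x_k,\qquad [a,b],\qquad [[a,b],c],$$
where $1\leq k\leq d$ and $a,b,c\in A$ are homogeneous of degree one. Then $B\subseteq J$ by Lemma~\ref{lemma_A}b). Since $x_k^T=x_k-\bar x_k$, products of elements of $G=\{x_1,\ldots,x_d\}\cup B$ span $A$.

For $g\in G$ we have $gx_k=x_kg+[g,x_k]$, and by Lemma~\ref{lemma_3}a) the last term lies in $B$ or is zero. Thus moving a factor $x_k$ one place to the left changes a product of elements of $G$ by a product of the same degree with fewer factors. By induction on the number of factors, $A$ is spanned by the homogeneous elements
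$$x_1^{e_1}\cdots x_d^{e_d}\,b_1\cdots b_s,\qquad e_k\geq0,\quad s\geq0,\quad b_j\in B.$$

Suppose such an element is non-zero. Then every $e_k\leq2$, because $x_k^3=0$, and $s\leq3$, because $J^4=0$. By Lemma~\ref{lemma_3}, at most one $b_j$ has degree three. So the degree of the element is at most $2d+2+2+3=2d+7$.
\end{proof}

\section{Lower bounds on $D_{\max}$}\label{section_lower}

The invariant and the nilpotent test matrix below are variants of those in~\cite[Section~6]{Lop_O3}. Substituting the unity for a letter is also a known device. In~\cite{Lop_GL3,Lop_O3} it is applied to algebras given by generators and relations. We apply it directly to invariants, in the spirit of~\cite{DKZ} and~\cite[Proposition~2.3]{DF}.

\begin{lemma}\label{lemma_lower}
Put $m=d$ if $\Char\FF=3$, and $m=1$ otherwise. Then the invariant
$$h=\tr\bigl(X_1^2(X_1^T)^2X_1X_1^T\cdot X_2^2\cdots X_m^2\bigr)$$
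of degree $2m+4$ is indecomposable.
\end{lemma}
\begin{proof}
Choose $\la\in\FF\setminus\{0,1,-1\}$, put $Y=E_{12}+\la E_{23}$, and consider the $d$-tuples
$$P=(Y,E,\ldots,E),\qquad Q=(Y^T,E,\ldots,E).$$
From $Y^2=\la E_{13}$, $YY^T=E_{11}+\la^2E_{22}$ and $Y^TY=E_{22}+\la^2E_{33}$ we get
$$h(P)=\la^2\neq\la^4=h(Q).$$
If $h$ were decomposable, it would be a linear combination of products $f$ of two or more generators~\eqref{eq_gens}, each $f$ having the multidegree of $h$. So it is enough to prove that $f(P)=f(Q)$ for every such $f$.

\smallskip
{\bf 1.} Suppose some factor of $f$ does not involve $X_1$. Then $m>1$, so $\Char\FF=3$. This factor has degree at most two in each $X_k$, so it is a trace and not a determinant. Its value at both points is $\tr(E)=0$. Hence $f(P)=f(Q)=0$.

\smallskip
{\bf 2.} Suppose every factor involves $X_1$. Then each has degree at most five in $X_1$. A factor $\det(X_1)$ has equal values at $P$ and $Q$. Any other factor has the values
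$$\tr(Y_1\cdots Y_s)\ \text{ at }P,\qquad \tr(Y_1^T\cdots Y_s^T)=\tr(Y_s\cdots Y_1)\ \text{ at }Q,$$
where $Y_i\in\{Y,Y^T\}$ and $s\leq5$. In a string of length at most five in two letters $y,z$, one letter, say $z$, occurs at most twice. Up to a cyclic shift the string is $y^i$, $y^iz$ or $y^izy^jz$ with $i,j\geq0$, so it is a cyclic shift of its own reversal. The two values therefore coincide, and again $f(P)=f(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo_main}]
The generators~\eqref{eq_gens} span $I^+$ modulo $(I^+)^2$, and the determinants among them have degree three. So Lemma~\ref{lemma_upper} gives $D_{\max}\leq2d+7$ if $\Char\FF=3$, and $D_{\max}\leq6$ otherwise. In these two cases Lemma~\ref{lemma_lower} gives $D_{\max}\geq2d+4$ and $D_{\max}\geq6$, respectively.
\end{proof}

\end{document}
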